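\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{thm}{Theorem}
\newtheorem*{con}{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}\crefname{ex}{Example}{Examples}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\norm[1]{\lVert #1\rVert}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\NN{\mathbb N}
\newcommand\HH{\mathcal H}
\newcommand\bb{\mathfrak b}
\newcommand\dd{\,\mathrm d}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator\dist{dist}

\title[Classical and Quantum Completeness for Toeplitz Operators]{Classical and Quantum Completeness for Toeplitz Operators on the Segal-Bargmann Space}
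\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the conjecture of Bauer, van Luijk, Stottmeister and Werner that a regular Hamiltonian function has a complete flow if and only if its Berezin-Toeplitz quantization is self-adjoint.
For one degree of freedom we prove it under a condition on the second derivatives, and we show that the deficiency indices count the orbits of a given energy that reach infinity in finite time.
The condition involves a logarithm whose power cannot be lowered.
For two or more degrees of freedom both implications fail under the same condition.
We also prove that, in every dimension, all semibounded polynomial symbols give self-adjoint Toeplitz operators.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A Hamiltonian need not determine a time evolution.
In classical mechanics this happens when a trajectory runs off to infinity in finite time.
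In quantum mechanics it happens when the operator is not essentially self-adjoint, and von Neumann's deficiency indices measure how much information is missing.
It is tempting to regard the two defects as the same, and to read the deficiency indices as the number of ways in which a particle can leave phase space or enter it.
For Schr\"odinger operators, however, tunnelling and reflection produce counterexamples in both directions \cite[Appendix to X.1]{RS}.

Bauer, van Luijk, Stottmeister and Werner \cite{BLSW} took up this question for the Berezin-Toeplitz quantization $f\mapsto T_f$, which depends on a parameter $t>0$ in the role of Planck's constant.
They proved that $T_f$ is self-adjoint if $\nabla f$ is Lipschitz continuous, or more generally has bounded oscillation.
All such symbols have complete flows.
They also proposed that the smoothing built into this quantization restores the equivalence in general.
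Call $f:\RR^{2n}\to\RR$ \emph{classically complete} if the solution of $\dot x=\partial_\xi f$, $\dot\xi=-\partial_xf$ is global for almost every initial value.
We always consider $T_f$ on its natural (maximal) domain, so that self-adjointness of $T_f$ means essential self-adjointness on the span of the coherent states.

\begin{con}[{\cite[Sec.\ 7]{BLSW}}]
A sufficiently regular $f$ is classically complete if and only if $T_f$ is self-adjoint for all small $t>0$.
\end{con}

Finding the right notion of regularity is part of the problem.
Let $K\ge1$. We call $f\in C^2(\RR^{2n},\RR)$ \emph{$K$-tame}, or just \emph{tame}, if
\begin{enumerate}[(T1)]
\item $\abs{\nabla^2f}\le K(1+\abs f+\abs{\nabla f})$ everywhere,
\item for every $p$ with $f(p)=0$ and $\abs{\nabla f(p)}$ sufficiently large,
\[
\abs{\nabla^2f}\le\frac{\abs{\nabla f(p)}}{r}\quad\text{on the ball $B(p,r)$ of radius } r=K^{-1}\log\abs{\nabla f(p)}.
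\]
\end{enumerate}
The second condition says that, near a point of the energy shell where the speed $v$ is large, the velocity field varies only on the length scale $\log v$.
No ellipticity, homogeneity or polynomial bound is assumed.
The level sets may spiral and may have infinitely many components.

An orbit is an \emph{exit} if it exists only for a finite time in the forward direction, and an \emph{entrance} if this is so in the backward direction. It may be both.
Our main result proves the conjecture for one degree of freedom and computes the deficiency indices.

\begin{thm}\label{thm:main}
Let $f:\RR^2\to\RR$ be $K$-tame.
There is a $t_0>0$, depending only on $K$, such that for all $t\in(0,t_0]$ and all $E\in\RR$
\begin{equation}\label{eq:count}
\begin{aligned}
\dim\ker(T_f+i)&=\#\{\text{exits contained in }f^{-1}(E)\},\\
\dim\ker(T_f-i)&=\#\{\text{entrances contained in }f^{-1}(E)\}
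\end{aligned}
\end{equation}
as elements of $\NN_0\cup\{\infty\}$. In particular, the following are equivalent:
\begin{enumerate}[(1)]
\item every trajectory of $f$ exists for all times,
\item $f$ is classically complete,
\item $T_f$ is self-adjoint for all $t\in(0,t_0]$,
\item $T_f$ is self-adjoint for some $t\in(0,t_0]$.
\end{enumerate}
If $f\in C^2(\RR^2,\RR)$ satisfies
\begin{equation}\label{eq:power}
\abs{\nabla^2f}\lesssim(1+\abs f+\abs{\nabla f})^{1-\varepsilon}
\end{equation}
for some $\varepsilon\in(0,1]$, then $f$ is tame and all of this holds for every $t>0$.
\end{thm}

Here ``$\lesssim$'' stands for an inequality up to a constant factor.
The case $\varepsilon=1$ of \eqref{eq:power} is that of a Lipschitz continuous gradient.
The next result shows that neither the length scale in (T2) nor the restriction to $n=1$ is an artifact of the proof.

\begin{thm}\label{thm:sharp}
The conjecture has the following counterexamples. All of them are smooth and polynomially bounded, and for each of them it does not depend on $t>0$ whether $T_f$ is self-adjoint.
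\begin{enumerate}[(a)]
\item Let $n=1$ and $0<\theta<1$. There is a classically incomplete $f$ with self-adjoint $T_f$ that satisfies \textup{(T1)}, and \textup{(T2)} with $r=K^{-1}(\log\abs{\nabla f(p)})^\theta$.
\item For every $n\ge2$, both implications of the conjecture fail for tame symbols.
\item For $n=1$, both implications fail for polynomials. The symbol $x^3\xi^3$ is classically complete and $T_{x^3\xi^3}$ is not self-adjoint. The symbol $x^4\xi^2$ is classically incomplete and $T_{x^4\xi^2}$ is self-adjoint.
\end{enumerate}
\end{thm}

The last example is an instance of a criterion that holds in all dimensions and makes no reference to the flow.

\begin{thm}\label{thm:semi}
Let $n\ge1$, $d\ge2$ and $t>0$. Let $f\in C^d(\RR^{2n},\RR)$ be bounded from below, with bounded derivatives of order $d$.
Then $T_f$ is self-adjoint, and its domain consists of those $u$ in the Segal-Bargmann space for which $fu$ is square integrable.
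In particular, this holds for every polynomial that is bounded from below.
\end{thm}

Sufficient conditions for self-adjointness of Toeplitz operators go back to Janas and Stochel \cite{JS,Janas}, and the criterion of \cite{BLSW} was carried over to Weyl operators by Fulsche and van Luijk \cite{FvL}.
Equivalences between classical and quantum completeness are known for operators with more structure.
For one-dimensional Schr\"odinger operators with well-behaved potentials they are classical \cite[Appendix to X.1]{RS}.
On closed manifolds the equivalence was conjectured, and proved in several cases, by Colin de Verdi\`ere and Le Bihan \cite{CL}.
Closest to \cref{thm:main} is Taira's theorem \cite{Taira} for polyhomogeneous operators of real principal type on the circle, which rests on a WKB construction.
For polynomials in one creation and one annihilation operator, deficiency indices were computed for higher-order squeezing operators in \cite{FBL}.
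Fischer, Schulz-Baldes, Burgarth and Lonigro \cite{FSBL} give a numerical method for general polynomials and interpret the indices through a probability flux at infinity.
\Cref{thm:main} yields a closed formula for all such polynomials with a nondegenerate leading form (\cref{cor:poly}).
When $f$ itself is a moderate weight, the conclusion of \cref{thm:semi} belongs to the lifting theorems of Gr\"ochenig and Toft \cite{GT}.
A general positive polynomial, such as $1+x^4\xi^2$, is not a moderate weight.

With only two derivatives and a logarithmic gain, we have no WKB expansion at our disposal.
Instead we use a feature familiar from edge states in the quantum Hall effect \cite{Halperin}: a level curve of $f$ carries a single mode, which moves in one direction and so cannot be reflected.
In \cref{sec:current} we construct a probability current on phase space.
In \cref{sec:shell} a weighted estimate in the style of Agmon \cite{Agmon} confines this current to the energy shell.
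In \cref{sec:channel} a compactness argument shows that each exit carries exactly one mode.
\Cref{thm:main,thm:semi} are proved in \cref{sec:esa}, and \cref{sec:examples} contains applications and the proof of \cref{thm:sharp}.

\section{Notation}\label{sec:notation}

We identify $(x,\xi)\in\RR^{2n}$ with $z=x-i\xi\in\CC^n$ and absorb the Gaussian density into the functions.
Thus the Segal-Bargmann space $\HH$ is the closed subspace of $L^2(\CC^n,\mathrm dz)$ consisting of the functions $F(z)e^{-\abs z^2/4t}$ with $F$ entire.
Inner products are linear in the first argument.
The orthogonal projection $P$ onto $\HH$ has the kernel
\[
P(z,y)=(2\pi t)^{-n}e^{(2z\cdot\bar y-\abs z^2-\abs y^2)/4t},\qquad \abs{P(z,y)}=(2\pi t)^{-n}e^{-\abs{z-y}^2/4t}.
\]
The integral $Pg$ makes sense for every $g$ of exponential growth, i.e., $\abs{g(z)}\le Ce^{C\abs z}$.
For such $g$ one has $P^2g=Pg$, and $Pg=g$ if $ge^{\abs z^2/4t}$ is entire.
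For a rigid motion $Az=p+e^{i\varphi}z$ there is a unitary $V_A$ that commutes with $P$ and acts as $u\mapsto u\circ A$ followed by multiplication with a phase. It is a Weyl operator composed with a rotation.

Let $f$ be real and of exponential growth. We put
\[
T_fu=P(fu),\qquad D(T_f)=\{u\in\HH:P(fu)\in\HH\}.
\]
Let $\mathcal E$ be the span of the coherent states $P(\,\cdot\,,y)$, and let $T_f^0$ be the closure of the symmetric operator $T_f|_{\mathcal E}$.
Since $P(fu)(y)=\ip u{fP(\,\cdot\,,y)}$, we have $T_f=(T_f^0)^*$.
The \emph{boundary form} is
\[
\bb(u)=-2\Im\ip{T_fu}u,\qquad u\in D(T_f).
\]
By von Neumann's theory \cite[Sec.\ X.1]{RS}, every $u\in D(T_f)$ is a sum $u_0+u_++u_-$ with $u_0\in D(T_f^0)$ and $T_fu_\pm=\pm iu_\pm$, and then $\bb(u)=2\norm{u_-}^2-2\norm{u_+}^2$. Therefore
\begin{equation}\label{eq:inertia}
\dim\ker(T_f\pm i)=\sup\{\dim X:\pm\bb\text{ is positive definite on }X\subset D(T_f)\}.
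\end{equation}

The Schr\"odinger representation is only needed in \cref{sec:examples}.
If $f$ is polynomially bounded, the Bargmann isometry maps $T_f$ to the maximal realization in $L^2(\RR^n)$ of the Weyl operator $\mathrm{op}^w(\widetilde f)$ \cite{BC,BLSW}.
Here $\mathrm{op}^w(\xi_j)=-it\partial_j$, and $\widetilde f$ is the convolution of $f$ with the Gaussian of variance $t/2$ in each real variable.

An \emph{$\alpha$-weight} is a positive function whose logarithm is Lipschitz with constant $\alpha$.
For $R\ge1$ we use the cutoff $\zeta_R(z)=\min\{1,(2-\abs z/R)_+\}$.
For $u\in\HH$ we define
\[
u^\sharp(y)=\Big(t^{-n}\int e^{-\abs{y-z}/\sqrt t}\abs{u(z)}^2\dd z\Big)^{1/2}.
\]
The reproducing formula, the triangle inequality and Fubini's theorem give, with constants depending only on $n$,
\begin{equation}\label{eq:sharp}
\abs u\le Cu^\sharp,\qquad u^\sharp(y+h)\le e^{\abs h/\sqrt t}u^\sharp(y),\qquad\int m\,(u^\sharp)^2\le C\int m\abs u^2,
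\end{equation}
where $m$ is any $\alpha$-weight with $\alpha\sqrt t\le\frac12$.

\section{Probability Currents}\label{sec:current}

Although $T_f$ is not a local operator, it obeys a continuity equation on phase space. Let
\[
H_fu(z)=f(z)u(z)-P(fu)(z)=\int P(z,z+h)\big(f(z)-f(z+h)\big)u(z+h)\dd h
\]
be the Hankel operator with symbol $f$. Regarding $h$ as a vector in $\RR^{2n}$, we define the complex vector field
\[
j_f(u,w)(y)=\int_0^1\!\!\int h\;H_fu(y-sh)\,\overline{P(y-sh,y-sh+h)\,w(y-sh+h)}\dd h\dd s .
\]
The \emph{current} of $u$ is $J_f(u)=2\Im j_f(u,u)$. Both are covariant under the unitaries $V_A$.

\begin{lem}\label{lem:current}
Let $f\in C^1(\RR^{2n},\RR)$ and suppose that $\abs{\nabla f}\le M$ for an $\alpha$-weight $M$. For $u,w\in\HH$,
\begin{equation}\label{eq:jbound}
\abs{j_f(u,w)}\le Ct\,M\,u^\sharp w^\sharp,
\end{equation}
where $C$ depends only on $n$ and on an upper bound for $\alpha\sqrt t$.
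If $u\in D(T_f)$ and $\chi$ is a real Lipschitz function with compact support, then
\begin{equation}\label{eq:identity}
\ip{T_fu}{\chi w}=\int f\chi\,u\bar w+\int\nabla\chi\cdot j_f(u,w).
\end{equation}
\end{lem}

\begin{proof}
We have $\abs{f(z)-f(z+h)}\le\abs he^{\alpha\abs h}M(z)$, so \eqref{eq:sharp} gives $\abs{H_fu}\le C\sqrt t\,Mu^\sharp$.
The integrand in the definition of $j_f(u,w)(y)$ is therefore bounded by
\[
C\sqrt t\,\abs h\,t^{-n}e^{-\abs h^2/4t+(\alpha+2/\sqrt t)\abs h}\,M(y)u^\sharp(y)w^\sharp(y).
\]
This proves \eqref{eq:jbound}.
Since $PH_fu=0$, Fubini's theorem gives $\int H_fu\,\overline{P(\chi w)}=0$. Hence
\[
\ip{T_fu}{\chi w}=\int f\chi\,u\bar w-\int H_fu\,\overline{H_\chi w}.
\]
Now insert $\chi(z)-\chi(z+h)=-\int_0^1h\cdot\nabla\chi(z+sh)\dd s$ into $H_\chi w$ and substitute $y=z+sh$.
\end{proof}

The local model for a fast orbit is the momentum $f=\xi$ with $n=1$. Put
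\[
\kappa(z)=e^{-\abs z^2/4t},\qquad w_0(z)=e^{z^2/4t}\kappa(z),\qquad c_t=\sqrt\pi\,t^{3/2},
\]
so that $\abs{w_0}=e^{-\xi^2/2t}$.
We denote by $\Psi_L(w)$ the integral of the $x$-component of $J_\xi(w)$ over the strip $\{L\le x\le L+1\}$.

\begin{lem}\label{lem:model}
Let $w=Gw_0$ be of exponential growth, with $G$ entire.
\begin{enumerate}[(a)]
\item If $P(\xi w)=0$, then $G$ is constant and $\Psi_L(w)=c_t\abs{w(0)}^2$ for all $L$.
\item If $P(\xi w)=\kappa$ and $\Im\int\kappa\bar w\le0$, then $\lim_{L\to+\infty}\Psi_L(w)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
From $\xi=\frac i2(z-\bar z)$ and $P(\bar zF\kappa)=2tF'\kappa$ we get $P(\xi w)=-itG'w_0$.
The Weyl operator of the translation by $L\in\RR$ maps $Gw_0$ to $G(\,\cdot+L)w_0$.

(a) Here $G'=0$, so we may assume $w=w_0$.
By translation invariance, $H_\xi w_0(z)\overline{P(z,z+h)w_0(z+h)}$ does not depend on $x$.
Integration over $\xi$ therefore removes the shift by $sh$ in the definition of $j_\xi$, and
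\[
\Psi_L(w_0)=-2\Im\int_\RR H_\xi w_0\,\overline{H_xw_0}\dd\xi .
\]
We have $H_\xi w_0=\xi w_0$, and $H_xw_0=iH_\xi w_0$ because $H_zw_0=0$.
Thus $\Psi_L(w_0)=2\int\xi^2e^{-\xi^2/t}\dd\xi=c_t$.

(b) Here $G'(z)=\frac ite^{-z^2/4t}$. Since $\int\kappa\bar w=2\pi t\,\overline{G(0)}$, we have $\Im G(0)\ge0$.
As $L\to+\infty$, the functions $G(\,\cdot+L)$ converge pointwise to $G_\infty=G(0)+i\sqrt{\pi/t}\neq0$.
Moreover, $\abs{G(\,\cdot+L)w_0}\le C(1+\abs\xi)e^{-\xi^2/4t}$ uniformly in $L$.
The proof of \eqref{eq:jbound}, with $M=1$, applies to these functions.
Dominated convergence and (a) give $\Psi_L(w)\to c_t\abs{G_\infty}^2$.
\end{proof}

\section{Localization at the Energy Shell}\label{sec:shell}

In this section and the next, $n=1$ and $f$ is $K$-tame. Put
\[
Z=f^{-1}(0),\qquad M=e+\abs f+\abs{\nabla f},\qquad\rho=\log M,\qquad\delta=\dist(\,\cdot\,,Z).
\]
By (T1), $M$ is a $2K$-weight. With $c=(1000K)^{-1}$ and $\lambda=2/c$ we define
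\[
\sigma=\frac{\delta}{c\rho},\qquad W=\min\{M^2,e^{\lambda\delta}\},\qquad\mathcal C=\{\delta\le1\}\cup\{M\le100\}.
\]
If $Z$ is empty, then $\delta=\infty$.
The function $W\ge1$ is a $\lambda$-weight. It is bounded on $\mathcal C$ and equals $M^2$ on $\{\sigma\ge1\}$.

\begin{lem}\label{lem:geometry}
Outside $\mathcal C$ we have $\abs f\ge M/(100K)$. Moreover, there is a $\rho_0\ge10$ with the following properties.
\begin{enumerate}[(a)]
\item Let $p\in Z$ with $\rho(p)>\rho_0/2$. Then $Z\cap B(p,30c\rho(p))$ lies on a single $C^2$-arc in $Z$, on which $\nabla f\ne0$ and arc length is at most twice the Euclidean distance.
\item Every point $z$ of the open set $\mathcal T=\{\sigma<3,\ \rho>\rho_0\}$ has a unique nearest point $\pi(z)\in Z$. The map $\pi$ is $C^1$ with $\abs{\mathrm d\pi}\le2$, and
\[
\abs{\rho(\pi(z))-\rho(z)}\le\rho(z)/100,\qquad M(z)\le2(1+\delta(z))\,M(\pi(z)).
\]
\end{enumerate}
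\end{lem}

\begin{proof}
Suppose that $M(z)>100$ and $\abs{f(z)}<M(z)/(100K)$. Then $\abs{\nabla f(z)}\ge0.9M(z)$.
On $B(z,1/(10K))$ we have $\abs{\nabla^2f}\le1.25KM(z)$, so the derivative of $f$ in the direction of $\nabla f(z)$ is at least $0.75M(z)$ there.
Hence $f$ has a zero in this ball, and $z\in\mathcal C$.

(a) For large $\rho_0$, condition (T2) applies at $p$ with $r\ge500c\rho(p)$.
On $B(p,50c\rho(p))$ it gives $\abs{\nabla f-\nabla f(p)}\le\abs{\nabla f(p)}/10$.
Consider the square with center $p$ and side length $60c\rho(p)$ that has two sides parallel to $\nabla f(p)$.
In this square $Z$ is the graph of a $C^2$-function, with slope at most $1/9$ and curvature at most $(450c\rho(p))^{-1}$.

(b) Let $p\in Z$ be any nearest point to $z$. Then $\abs{\rho(p)-\rho(z)}\le6Kc\rho(z)\le\rho(z)/100$, so (a) applies and $\abs{z-p}\le4c\rho(p)$.
All nearest points lie on the graph just described.
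By the curvature bound, the squared distance to $z$ has second derivative greater than $1$ with respect to arc length on this graph.
This gives uniqueness, and the implicit function theorem gives the claim on $\mathrm d\pi$.
The bound on $M(z)$ holds because $\abs{\nabla f}\le1.1\abs{\nabla f(p)}$ on the segment from $p$ to $z$.
\end{proof}

The next estimate determines $t_0$.

\begin{prop}\label{prop:agmon}
There are $t_0,C>0$, depending only on $K$, such that for $t\le t_0$, every $4\lambda$-weight $m$ and every $u\in D(T_f)$
\[
\int m\,(u^\sharp)^2\le C\int_{\mathcal C}m\abs u^2+C\int\frac m{M^2}\abs{T_fu}^2.
\]
\end{prop}

\begin{proof}
We take $t_0\le(8\lambda)^{-2}$, so that \eqref{eq:sharp} applies to $m$.
By monotone convergence we may assume that $m$ is bounded.
The function $\chi=\zeta_R\,mf/M^2$ satisfies $\abs\chi\le m/M$ and $\abs{\nabla\chi}\le C_Km/M$.
Apply \cref{lem:current} with $w=u$ and let $R\to\infty$. This gives
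\[
\int m\frac{f^2}{M^2}\abs u^2\le\int\frac mM\abs{T_fu}\abs u+C_K't\int m\abs u^2.
\]
By \cref{lem:geometry}, the left-hand side is at least $(100K)^{-2}\int_{\CC\setminus\mathcal C}m\abs u^2$.
For small $t_0$ the last term can be absorbed. The claim follows from the Cauchy-Schwarz inequality and \eqref{eq:sharp}.
\end{proof}

From now until the end of \cref{sec:channel}, $t\le t_0$ is fixed and constants may depend on $f$ and $t$.
For $u\in D(T_f)$ put
\[
\norm u_*^2=\norm u^2+\int\frac{W^{1/2}}M\abs{T_fu}^2\le\norm u^2+\norm{T_fu}^2.
\]
Since $W/M^2\le W^{1/2}/M$, \cref{prop:agmon} with $m=W$ yields
\begin{equation}\label{eq:W}
\int W(u^\sharp)^2\le C\norm u_*^2.
\end{equation}

We use this to localize the boundary form.
Call a real, locally Lipschitz function $\chi$ \emph{admissible} if $\abs\chi\le C$ and $M\abs{\nabla\chi}\le CW^{1/2}$ for some $C$. For such $\chi$ put
\[
\bb_\chi(u)=\int\nabla\chi\cdot J_f(u)-2\Im\ip{T_fu}{\chi u},\qquad u\in D(T_f).
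\]
The integral converges absolutely by \eqref{eq:jbound} and \eqref{eq:W}.
The form $\bb_\chi$ is linear in $\chi$, and $\bb_1=\bb$. It has two further properties.
\begin{enumerate}[(B1)]
\item If the $\chi_k$ are admissible with a common constant, and $\chi_k\to0$ and $\nabla\chi_k\to0$ almost everywhere, then $\bb_{\chi_k}(u)\to0$.
\item If $\chi$ is admissible and vanishes outside $\{\sigma\ge1\}\cup\{M\le C\}$ for some $C$, then $\bb_\chi=0$.
\end{enumerate}
The first is dominated convergence.
If $\chi$ has compact support, the second is the imaginary part of \eqref{eq:identity}.
In general $M\lesssim W^{1/2}$ on the set in (B2), so that (B1) applies to $(1-\zeta_R)\chi$.

Admissible functions can be built from functions on $Z$.
Let $\phi:Z\to\RR$ vanish where $\rho\le2\rho_0$ and be locally Lipschitz, with $\phi$ and $M\phi'$ bounded. The prime denotes the derivative with respect to arc length. Define
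\[
\widehat\phi=(\phi\circ\pi)\cdot\min\{1,(2-\sigma)_+\}\ \text{ on }\mathcal T,\qquad\widehat\phi=0\ \text{ elsewhere}.
\]
By \cref{lem:geometry}, the support of $\widehat\phi$ lies in the closed subset $\{\sigma\le2,\ \rho\ge1.9\rho_0\}$ of $\mathcal T$. So $\widehat\phi$ is locally Lipschitz.
On $\mathcal T$ the gradient of $\sigma$ is bounded and $1+\delta\le W^{1/2}$. Hence
\[
M\abs{\nabla\widehat\phi}\lesssim(1+\delta)\,(M\abs{\phi'})\circ\pi+M\,1_{\{\sigma\ge1\}}\abs\phi\circ\pi\le W^{1/2}\,(M\abs{\phi'}+\abs\phi)\circ\pi,
\]
and $\widehat\phi$ is admissible. If $\phi$ has compact support, so does $\widehat\phi$.

A \emph{channel} is the forward end of an exit in $Z$, or the backward end of an entrance in $Z$.
We parametrize it by arc length towards infinity, $\gamma:[0,\infty)\to Z$, and put $v(s)=M(\gamma(s))$. Then
\begin{equation}\label{eq:v}
\int_0^\infty\frac{\mathrm ds}{v(s)}<\infty,\qquad v(s)\to\infty,\qquad\frac{v'(s)}{v(s)}\to0\qquad(s\to\infty).
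\end{equation}
Indeed, the integral is at most the travel time. The second claim follows because $\log v$ is Lipschitz, and the third then follows from (T2).
We start the parametrization so far out that $\log v>3\rho_0$.
For $s\ge0$ let $\phi_s(\gamma(s'))=\min\{1,(s'-s)_+\}$, and let $\phi_s=0$ on the rest of $Z$. We put
\[
\chi_s=\widehat{\phi_s},\qquad\bb_\gamma=\bb_{\chi_s}.
\]
By (B2), the form $\bb_\gamma$ does not depend on $s$.

\begin{prop}\label{prop:sum}
For $u\in D(T_f)$ we have $\bb(u)=\sum_O\sum_{\gamma\subset O}\bb_\gamma(u)$.
Here $O$ runs through the nonconstant orbits in $Z$, and $\gamma$ through the (at most two) channels in $O$.
\end{prop}

\begin{proof}
Let $\psi=\min\{1,(M-e^{2\rho_0})_+\}$ on $Z$.
Then $1-\widehat\psi$ vanishes on $\{\sigma<1,\ \rho>3\rho_0\}$, so $\bb=\bb_{\widehat\psi}$ by (B2).
The orbits $O$ are the countably many components of the one-dimensional manifold $Z\cap\{\nabla f\neq0\}$.
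Put $\psi_O=1_O\psi$. The sets $\pi^{-1}(O)$ are open and partition $\mathcal T$, so (B1) gives $\bb=\sum_O\bb_{\widehat{\psi_O}}$.

A periodic orbit is compact and contributes zero.
On any other orbit, time is a diffeomorphism $\tau$ from $O$ onto an interval, with $\abs{\tau'}=1/\abs{\nabla f}$.
Thus $M\tau'$ is bounded on the support of $\psi_O$.
For $\psi_{O,R}=\zeta_R(\tau)\psi_O$, property (B1) gives $\bb_{\widehat{\psi_{O,R}}}\to\bb_{\widehat{\psi_O}}$ as $R\to\infty$.
For large $R$, the function $\psi_{O,R}$ equals $1$ far out on each end of $O$ where $\tau$ stays bounded, and $0$ far out on the other ends.
By (B2), $\bb_{\widehat{\psi_{O,R}}}=\sum_{\gamma\subset O}\bb_\gamma$ for such $R$.
\end{proof}

\section{The Flux Through a Channel}\label{sec:channel}

This section identifies the forms $\bb_\gamma$.

\begin{thm}\label{thm:flux}
For every channel $\gamma$ and every $u\in D(T_f)$,
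\begin{equation}\label{eq:flux}
\bb_\gamma(u)=\pm c_t\lim_{s\to\infty}v(s)\abs{u(\gamma(s))}^2,
\end{equation}
with the upper sign for exits and the lower sign for entrances. The form $\bb_\gamma$ is not identically zero.
\end{thm}

Replacing $f$ by $-f$ interchanges exits and entrances and changes the sign of every $\bb_\chi$. So we fix an exit $\gamma$. We write
\[
q_u(s)=v(s)\int_{B(\gamma(s),2)}\abs u^2,\qquad\Phi_s(u)=\int\nabla\chi_s\cdot J_f(u).
\]
The first is speed times density, and the second is the actual flux. By definition,
\begin{equation}\label{eq:conservation}
\Phi_s(u)=\bb_\gamma(u)+2\Im\ip{T_fu}{\chi_su}.
\end{equation}
We need three lemmas. The first uses the $4\lambda$-weights
\[
m_s(z)=W(z)^{1/2}\min\big\{M(z),\ v(s)e^{2\lambda\delta(z)-\lambda\abs{z-\gamma(s)}}\big\}\ \ge\ v(s)e^{-\lambda\abs{z-\gamma(s)}}.
\]

\begin{lem}\label{lem:local}
There is a $C$ such that for all large $s$ and all $u\in D(T_f)$
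\[
\int m_s(u^\sharp)^2\le C\sup_{s'\ge0}e^{-\abs{s'-s}}q_u(s')+C\norm u_*^2.
\]
\end{lem}

\begin{proof}
We apply \cref{prop:agmon}. Since $m_s/M^2\le W^{1/2}/M$, only the integral over $\mathcal C$ has to be estimated.
Let $p=\gamma(s)$. On $\{M\le100\}$ the weight $m_s$ is bounded uniformly in $s$.
On $\{\delta\le1\}$ we have $m_s\le Cv(s)e^{-\lambda\abs{z-p}}$, which is uniformly bounded outside $B(p,c\rho(p))$ because $\lambda c=2$.

It remains to consider $z\in B(p,c\rho(p))$ with $\delta(z)\le1$.
By \cref{lem:geometry}(a), $z\in B(\gamma(s+l),2)$ for an integer $l$ with $\abs l\le2\abs{z-p}+2$.
Here $s+l\ge0$, since $\rho(p)=o(s)$ by \eqref{eq:v}. Moreover,
\[
m_s(z)\le Cv(s+l)e^{(2K-\lambda/2)\abs l}\le Cv(s+l)e^{-2\abs l}.
\]
So these points contribute at most $C\sum_le^{-2\abs l}q_u(s+l)$.
\end{proof}

Given a sequence $s_k\to\infty$, let $A_k$ be the rigid motion that maps $0$ to $\gamma(s_k)$ and the direction of the positive $x$-axis to $\gamma'(s_k)$. We write $V_k=V_{A_k}$ and $v_k=v(s_k)$.

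\begin{lem}\label{lem:blowup}
Let $s_k\to\infty$ and $u_k\in D(T_f)$. Suppose that $\norm{u_k}_*\le C$ and $q_{u_k}(s)\le Ce^{\abs{s-s_k}}$ for all $k$ and $s$.
Then the functions $w_k=\sqrt{v_k}\,V_ku_k$ satisfy $\abs{w_k(z)}\le C'e^{\lambda\abs z/2}$.
Along a subsequence they converge locally uniformly to some $w=Gw_0$ with $G$ entire, and
\[
v_k^{-1/2}V_kT_fu_k\to P(\xi w)\ \text{ pointwise},\qquad\Phi_{s_k+L}(u_k)\to\Psi_L(w)\ \text{ for every }L\ge0.
\]
\end{lem}

\begin{proof}
By \eqref{eq:W} and \cref{lem:local},
\begin{equation}\tag{$*$}\label{eq:star}
\int(W+m_{s_k})(u_k^\sharp)^2\le C.
\end{equation}
In particular, $\int e^{-\lambda\abs z}(w_k^\sharp)^2\le C$. The pointwise bound follows from \eqref{eq:sharp}, and Montel's theorem provides the subsequence.

Put $f_k=v_k^{-1}f\circ A_k$, so that $\abs{f_k}\le e^{2K\abs z}$.
As $\gamma'$ points in the direction of $(\partial_\xi f,-\partial_xf)$, we have $\nabla f_k(0)\to(0,1)$.
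By (T2), $f_k\to\xi$ in $C^2$ on compact sets.
Dominated convergence now gives $v_k^{-1/2}V_kT_fu_k=P(f_kw_k)\to P(\xi w)$ and $J_{f_k}(w_k)\to J_\xi(w)$, pointwise and locally boundedly.
By covariance,
\[
\Phi_{s_k+L}(u_k)=\int\nabla(\chi_{s_k+L}\circ A_k)\cdot J_{f_k}(w_k).
\]

Fix $R>L+1$. For large $k$ the disc $B(\gamma(s_k),R)$ lies in $\mathcal T\cap\{\sigma<1\}$.
The curves $A_k^{-1}\gamma(s_k+\,\cdot\,)$ converge to the $x$-axis in $C^2$ on compact sets.
Hence the arc length coordinate of $\pi\circ A_k$, measured from $s_k$, converges to $x$ in $C^1(B(0,R))$.
It follows that $\nabla(\chi_{s_k+L}\circ A_k)\to(1_{[L,L+1]}(x),0)$ boundedly and almost everywhere on $B(0,R)$.
So the part of the integral over $B(0,R)$ converges to the corresponding part of $\Psi_L(w)$.

To estimate the remainder we return to the original coordinates.
The gradient of $\chi_{s_k+L}$ is bounded uniformly in $k$, and on its support $M^2\ge\nu_k:=\inf_{s\ge s_k}v(s)$.
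A point $z$ of this support is of one of two kinds.
If $\sigma(z)\ge1$, then $W=M^2$ at $z$.
Otherwise $\pi(z)\in\gamma([s_k+L,s_k+L+1])$, so that $\delta(z)\ge\abs{z-\gamma(s_k)}-L-1$, and hence $W^{1/2}M\le C_Lm_{s_k}$ at $z$.
In both cases $M\le C_LW^{-1/2}(W+m_{s_k})$.
By \eqref{eq:jbound} and \eqref{eq:star},
\[
\int_{\abs{z-\gamma(s_k)}\ge R}\abs{\nabla\chi_{s_k+L}}\abs{J_f(u_k)}\le C_L\big(\nu_k^{-1/2}+e^{-\lambda(R-L-1)/2}\big).
\]
Fatou's lemma shows that the integral $\Psi_L(w)$ converges absolutely. The claim follows on letting first $k$ and then $R$ tend to infinity.
\end{proof}

The next lemma expresses the absence of reflected waves: the flux controls the density.

\begin{lem}\label{lem:apriori}
There is a $C$ such that $\sup_sq_u(s)\le C\big(\sup_s\abs{\Phi_s(u)}+\norm u_*^2\big)$ for all $u\in D(T_f)$.
\end{lem}

\begin{proof}
Otherwise there are $u_k$ and $r_k$ with $q_{u_k}(r_k)>k(\sup_s\abs{\Phi_s(u_k)}+\norm{u_k}_*^2)$.
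The function $q_{u_k}\le v\norm{u_k}^2$ is continuous and, by \eqref{eq:v}, grows subexponentially.
So $e^{-\abs{s-r_k}}q_{u_k}(s)$ attains its maximum at some $s_k$.
Normalizing $q_{u_k}(s_k)=1$, we obtain
\[
q_{u_k}(s)\le e^{\abs{s-s_k}},\qquad\sup_s\abs{\Phi_s(u_k)}+\norm{u_k}_*^2\le1/k.
\]
Then $v(s_k)\ge k$, so $s_k\to\infty$ and \cref{lem:blowup} applies. The limit satisfies $\int_{B(0,2)}\abs w^2=1$ and $\Psi_0(w)=0$.
For every $R$,
\[
\int_{B(0,R)}v_k^{-1}\abs{V_kT_fu_k}^2\le e^{2KR}\norm{u_k}_*^2\to0,
\]
and thus $P(\xi w)=0$. This contradicts \cref{lem:model}(a).
\end{proof}

\begin{proof}[Proof of \cref{thm:flux}. Step 1]
We prove \eqref{eq:flux}. Let $u\in D(T_f)$.
By \eqref{eq:conservation}, $\Phi_s(u)$ is bounded and tends to $\bb_\gamma(u)$ as $s\to\infty$.
So $q_u$ is bounded by \cref{lem:apriori}, and \cref{lem:blowup} applies to $u_k=u$ and any sequence $s_k\to\infty$.
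Since $\norm{v_k^{-1/2}V_kT_fu}\to0$, the limit satisfies $P(\xi w)=0$.
Along the subsequence, \cref{lem:model}(a) gives
\[
\bb_\gamma(u)=\Psi_0(w)=c_t\abs{w(0)}^2=c_t\lim_kv_k\abs{u(\gamma(s_k))}^2 .
\]
As the original sequence was arbitrary, \eqref{eq:flux} follows.
\end{proof}

\begin{proof}[Proof of \cref{thm:flux}. Step 2]
Suppose that $\bb_\gamma=0$. We place a source far out in the channel and show that the emitted probability has nowhere to go.
Choose $s_k\to\infty$ and put $g_k=\sqrt{v_k}\,V_k^{-1}\kappa$.
Since $\HH=\operatorname{ran}(T_f^0-i)\oplus\ker(T_f+i)$, the equation
\[
(T_f-i)u_k=g_k
\]
has a solution $u_k\in D(T_f^0)+\ker(T_f+i)$. It satisfies $\bb(u_k)\ge0$, that is,
\begin{equation}\tag{$**$}\label{eq:dissipative}
\Im\ip{g_k}{u_k}\le-\norm{u_k}^2.
\end{equation}

Let $w_k=\sqrt{v_k}\,V_ku_k$ and $I_k=\int\abs{g_k}\abs{u_k}=\int\kappa\abs{w_k}$. Then $\norm{u_k}^2\le I_k$.
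From $W^{1/2}/M\le v_k^{-1}e^{\lambda\abs{z-\gamma(s_k)}}$ we get $\norm{u_k}_*^2\le C(1+I_k)$.
From \eqref{eq:conservation} and $\bb_\gamma=0$ we get $\abs{\Phi_s(u_k)}\le4I_k$ for all $s$.
\Cref{lem:apriori,lem:local} now give, for large $k$,
\[
\sup_sq_{u_k}(s)\le C(1+I_k),\qquad I_k^2\le C\int e^{-\lambda\abs z}\abs{w_k}^2\le C(1+I_k).
\]
Hence $I_k$, $\norm{u_k}_*$ and $\sup_sq_{u_k}(s)$ are bounded, and \cref{lem:blowup} applies.
The limit satisfies $P(\xi w)=\kappa$ and, by \eqref{eq:dissipative}, $\Im\int\kappa\bar w\le0$.

We claim that $\int\chi_{s_k}\abs{u_k}^2\to0$. This is where the finite travel time enters.
The part of the support of $\chi_{s_k}$ with $\delta\le R$ is covered by the discs $B(\gamma(s_k+l),R+1)$, $l\in\NN_0$.
By \cref{lem:local}, the integral of $\abs{u_k}^2$ over such a disc is at most $C_R/v(s_k+l)$.
On the rest of the support, $W\ge\min\{\nu_k,e^{\lambda R}\}$. With \eqref{eq:W} we find
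\[
\int\chi_{s_k}\abs{u_k}^2\le C_R'\int_{s_k}^\infty\frac{\mathrm ds}{v(s)}+C\big(\nu_k^{-1}+e^{-\lambda R}\big),
\]
and the claim follows from \eqref{eq:v}.

For $L\ge0$, equation \eqref{eq:conservation} reads
\[
\Phi_{s_k+L}(u_k)=2\int\chi_{s_k+L}\abs{u_k}^2+2\Im\ip{g_k}{\chi_{s_k+L}u_k}.
\]
In the limit $k\to\infty$ we obtain $\abs{\Psi_L(w)}\le2\int_{\{x\ge L\}}\kappa\abs w$.
This tends to zero as $L\to\infty$, which contradicts \cref{lem:model}(b).
\end{proof}

\section{Self-Adjointness}\label{sec:esa}

To count the deficiency indices we need to know that different channels are independent.

\begin{lem}\label{lem:independent}
Let $f:\RR^2\to\RR$ be $K$-tame and $t\le t_0$. For every channel $\gamma$ there is a $u_\gamma\in D(T_f)$ with $\bb_\gamma(u_\gamma)\ne0$ and $\bb_{\tilde\gamma}(u_\gamma)=0$ for all other channels $\tilde\gamma$.
\end{lem}

\begin{proof}
By \cref{thm:flux} there is a $u$ with $\bb_\gamma(u)\neq0$. Let $\chi=\chi_0$ be the cutoff belonging to $\gamma$, and put $u_\gamma=P(\chi u)$.
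For $w\in\mathcal E$, apply \eqref{eq:identity} with the cutoff $\zeta_R\chi$ to the pairs $(u,w)$ and $(w,u)$.
Since $Mw^\sharp\in L^2$ by \eqref{eq:sharp}, we may let $R\to\infty$, and we get
\[
\ip{u_\gamma}{T_fw}=\ip{T_fu}{\chi w}-\int\nabla\chi\cdot\big(j_f(u,w)-\overline{j_f(w,u)}\big).
\]
The right-hand side is bounded by $(\norm{T_fu}+C\norm{W^{1/2}u^\sharp})\norm w$. So $u_\gamma\in D(T_f)$ by \eqref{eq:W}.

Let $\tilde\gamma$ be any channel and $p=\tilde\gamma(s)$ with $s$ large.
The disc $B(p,c\rho(p)/2)$ lies in $\mathcal T\cap\{\sigma<1\}$. By \cref{lem:geometry} and \eqref{eq:v}, $\pi$ maps it into $\tilde\gamma([s/2,\infty))$.
So $\chi$ is constant on this disc, with value $1$ if $\tilde\gamma=\gamma$ and $0$ otherwise. Consequently,
\[
\abs{u_\gamma(p)-\chi(p)u(p)}=\abs{H_\chi u(p)}\le C\norm u\,e^{-c^2\rho(p)^2/16t}=o\big(M(p)^{-1/2}\big).
\]
Now use \eqref{eq:flux}.
\end{proof}

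\begin{proof}[Proof of \cref{thm:main}. Step 1]
We prove \eqref{eq:count} for $E=0$, with $t_0$ from \cref{prop:agmon}.
By \eqref{eq:flux}, $\bb_\gamma=\pm\abs{\ell_\gamma}^2$ for a linear functional $\ell_\gamma$ on $D(T_f)$.
One can take the limit of $\sqrt{c_tv(s)}\,u(\gamma(s))$, $s\in\NN$, along a free ultrafilter.

Suppose that the dimension of $X\subset D(T_f)$ exceeds the number of exits. Then $X$ contains a $u\neq0$ with $\ell_\gamma(u)=0$ for all exits $\gamma$, and $\bb(u)\le0$ by \cref{prop:sum}.
Conversely, let $\gamma_1,\dots,\gamma_N$ be distinct exits. \Cref{prop:sum,lem:independent} give
\[
\bb\Big(\sum_la_lu_{\gamma_l}\Big)=\sum_l\abs{a_l}^2\,\bb_{\gamma_l}(u_{\gamma_l}),
\]
so $\bb$ is positive definite on a subspace of dimension $N$.
By \eqref{eq:inertia}, $\dim\ker(T_f+i)$ is the number of exits. Entrances are treated in the same way.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}. Step 2]
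Next we show that $f-E$ is tame. Condition (T1) is clear.
If $f(p)=E$ and $\abs{\nabla f(p)}$ is large, then \cref{lem:geometry} gives a $p'\in Z$ with $\abs{p-p'}\le1$.
As $M$ is a weight, $\abs{\nabla f(p')}$ is large as well, and by (T2) the ratio $\abs{\nabla f(p)}/\abs{\nabla f(p')}$ is close to $1$.
So (T2) holds at $p$ with $2K$ in place of $K$.
For small $t$, Step 1 applies to both $f$ and $f-E$.
The deficiency indices do not change when a real constant is added to the operator, so the numbers of exits and entrances do not depend on $E$.
This proves \eqref{eq:count}, and with it the equivalence of (1), (3) and (4).

Clearly (1) implies (2). Suppose that (1) fails, and let $S$ be the Borel set of initial values whose trajectory is not global.
By \eqref{eq:count}, $S$ contains a nonconstant orbit in every level set. The coarea formula gives
\[
\int_S\abs{\nabla f}=\int_\RR\operatorname{length}\big(S\cap f^{-1}(E)\big)\dd E>0,
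\]
so (2) fails.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}. Step 3]
Assume \eqref{eq:power}. Let $f(p)=0$, $r=\log\abs{\nabla f(p)}$ and $S=\sup_{B(p,r)}\abs{\nabla f}\ge e^r$.
On $B(p,r)$ we have $\abs f\le rS$. For large $r$ this gives $\abs{\nabla^2f}\le C(rS)^{1-\varepsilon}\le S/(2r)$ there.
Hence $S\le\abs{\nabla f(p)}+S/2$, and (T2) holds with $K=1$. So $f$ is tame. This argument works in any dimension.

For $R\ge1$ there is a $C_R$ with $R^2\abs{\nabla^2f}\le C_R+\abs f+\abs{\nabla f}$.
The function $g(z)=f(Rz)/C_R$ satisfies (T1) with $K=1$, and it again satisfies \eqref{eq:power}. Thus $g$ is $1$-tame.
A dilation maps $T_f$ with parameter $t$ unitarily to $C_RT_g$ with parameter $t/R^2$, and it maps exits to exits and entrances to entrances.
Since $R$ is arbitrary, the restriction on $t$ disappears.
\end{proof}

We turn to \cref{thm:semi}, so $n$ and $t$ are now arbitrary. After adding a constant we may assume $f\ge1$.
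In place of the previous weight we use $M=\sum_{\abs\nu<d}\abs{\partial^\nu f}\ge1$.
It satisfies $\abs{\nabla f}\le M$ and $\abs{\nabla M}\lesssim M$, and Taylor's formula gives
\begin{equation}\label{eq:moderate}
M(z+h)\lesssim(1+\abs h)^dM(z).
\end{equation}
The symbol $f$ may be much smaller than $M$ on thin sets, but elements of $\HH$ cannot concentrate there.
This is the principle behind dominating sets for the Segal-Bargmann space \cite{JPR}.

\begin{lem}\label{lem:dominate}
There is a $C_0$ such that $\int Ma\abs u^2\le C_0\int fa\abs u^2$ for all $u\in\HH$ and all $1$-weights $a$ for which $Ma$ is bounded.
\end{lem}

\begin{proof}
We claim that for each $\varepsilon>0$ there is a $C_\varepsilon$ such that, for all $p$ and $u$,
\[
M(p)\abs{u(p)}^2\le C_\varepsilon\int_{B(p,1)}f\abs u^2+\varepsilon M(p)\int_{B(p,1)}\abs u^2.
\]
Suppose not, and let $B$ be the unit ball. After translations we obtain $f_k=f(p_k+\,\cdot\,)/M(p_k)$ and $u_k\in\HH$ with
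\[
\abs{u_k(0)}=1,\qquad\int_B\abs{u_k}^2\le1/\varepsilon,\qquad\int_Bf_k\abs{u_k}^2\to0.
\]
The $f_k$ are bounded in $C^d(\overline B)$. Along a subsequence, $f_k\to f_\infty\ge0$ in $C^{d-1}(\overline B)$, and $u_k\to u_\infty$ locally uniformly in $B$.
Since $\sum_{\abs\nu<d}\abs{\partial^\nu f_\infty(0)}=1$, the function $f_\infty$ is positive on a nonempty open set. There $u_\infty$ must vanish.
But $u_\infty e^{\abs z^2/4t}$ is holomorphic in $B$ and nonzero at the origin, which is a contradiction.

Now multiply the inequality by $a(p)$ and integrate over $p$. By \eqref{eq:moderate}, the last term can be absorbed if $\varepsilon$ is small.
\end{proof}

\begin{proof}[Proof of \cref{thm:semi}]
Let $u\in D(T_f)$, $\varepsilon>0$ and $0<\eta\le\min\{1,1/(2\sqrt t)\}$. Put
\[
M_\eta(z)=\sup_yM(y)e^{-\eta\abs{z-y}},\qquad a=\frac{M_\eta}{1+\varepsilon M_\eta^2}.
\]
By \eqref{eq:moderate}, $M\le M_\eta\le C_\eta M$. Both $M_\eta$ and $a$ are $\eta$-weights, and $Ma\le1/\varepsilon$.
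Apply \cref{lem:current} with $w=u$ and $\chi=\zeta_Ra$, and let $R\to\infty$. Together with \cref{lem:dominate} and \eqref{eq:sharp} this gives
\[
C_0^{-1}\int Ma\abs u^2\le\int fa\abs u^2\le\norm{T_fu}\norm{au}+C_1\eta\int Ma\abs u^2,
\]
where $C_1$ depends on neither $\eta$ nor $\varepsilon$.
Fix $\eta$ with $C_0C_1\eta\le\frac12$. Since $a^2\le C_\eta Ma$, we get $\int Ma\abs u^2\le C\norm{T_fu}^2$ uniformly in $\varepsilon$.
As $\varepsilon\to0$, monotone convergence yields $\norm{fu}^2\le\norm{Mu}^2\le C\norm{T_fu}^2$.
Thus $D(T_f)=\{u\in\HH:fu\in L^2\}$, the other inclusion being trivial.
On this domain $T_f$ is symmetric. Being the adjoint of a symmetric operator, it is self-adjoint.
\end{proof}

\section{Examples and Applications}\label{sec:examples}

We begin with polynomials in one creation and one annihilation operator.
For $t=\frac12$ these operators are $a^*=T_z$ and $a=T_{\bar z}$.
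Every symmetric polynomial in $a$ and $a^*$ is a Toeplitz operator with a real polynomial symbol, and the leading form of the symbol does not depend on the operator ordering.

\begin{cor}\label{cor:poly}
Let $f$ be a real polynomial on $\RR^2$ of degree $m\ge3$. Suppose that its homogeneous part $f_m$ of degree $m$ has $2k$ zeros on the unit circle, all of them simple.
Then $T_f^0$ has deficiency indices $(k,k)$ for every $t>0$.
\end{cor}

\begin{proof}
By Euler's identity and the assumption, $\nabla f_m\neq0$ away from the origin.
So $\abs{\nabla f}$ is comparable to $\abs z^{m-1}$ for large $\abs z$, and \eqref{eq:power} holds.
Outside a large disc, $f^{-1}(0)$ consists of $2k$ curves whose tangents approach the zero directions of $f_m$.
Each is traversed in finite time, because $\int^\infty r^{1-m}\dd r<\infty$.
The sign of the radial velocity is determined by that of the angular derivative of $f_m$, which alternates from one zero to the next.
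Hence there are $k$ exits and $k$ entrances.
\end{proof}

\begin{ex}
For $a^m+(a^*)^m$ with $m\ge3$ we recover the known indices $(m,m)$, cf.\ \cite{FBL}. For
\[
(a^*)^4+a^4+\eta_1\big((a^*)^3a+a^*a^3\big)+\eta_2(a^*)^2a^2
\]
a numerical phase diagram with indices $0$, $2$ and $4$ was found in \cite{FSBL}.
On the unit circle the leading form is $y^2+\eta_1y+\eta_2-2$, where $y=2\cos2\varphi$.
So both indices equal twice the number of roots of this polynomial in $(-2,2)$, provided that these roots are simple and that $\pm2$ are not roots.
This proves the diagram away from the phase boundaries.
\end{ex}

The remaining examples prove \cref{thm:sharp}. We start with part (c).

\begin{ex}
For $f=x^4\xi^2$ the quantity $h=x^2\xi$ is conserved and $\dot x=2hx^2$.
So every trajectory with $x\xi\ne0$ blows up in one direction of time. Nevertheless, $T_f$ is self-adjoint by \cref{thm:semi}.

For $f=x^3\xi^3$ the quantity $h=x\xi$ is conserved, $\dot x=3h^2x$ and $\dot\xi=-3h^2\xi$. So all trajectories are global.
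Here $\widetilde f=g(x)g(\xi)$ with $g(x)=x^3+\frac32tx$. In the Schr\"odinger representation, $T_f=it^3D_3-\frac32it^2D_1$, where
\[
D_3=g\partial^3+\tfrac32g'\partial^2+\tfrac34g''\partial+\tfrac18g''',\qquad D_1=g\partial+\tfrac12g'.
\]
Let $\psi$ be smooth and real, with $\psi=0$ for $x\le1$ and $\psi=g^{-1/2}$ for $x\ge2$.
Then $D_1\psi$ has compact support and $D_3\psi=O(x^{-3/2})$, so $\psi\in D(T_f)$. Furthermore,
\[
\psi D_1\psi=\big(\tfrac12g\psi^2\big)',\qquad\psi D_3\psi=\big(g\psi\psi''-\tfrac12g\psi'^2+\tfrac12g'\psi\psi'+\tfrac18g''\psi^2\big)',
\]
and the last bracket is $O(x^{-2})$. Thus $\ip{T_f\psi}\psi=-\frac34it^2$, and $T_f$ is not self-adjoint.
\end{ex}

For part (a) we let an exit and an entrance come close enough for a periodic potential to reflect one into the other.
We use the following result of Harrell and of Avron and Simon \cite{AS}.
For fixed $q>0$, the $N$-th spectral gap of the Mathieu operator $-\partial^2+2q\cos2x$ on $L^2(\RR)$ lies at $N^2+O(1)$ and has length
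\[
8(q/4)^N\big((N-1)!\big)^{-2}\,(1+o(1)),\qquad N\to\infty.
\]
From here on we write $a(x)=1+x^2$ and $\Lambda(x)=\log(e+x^2)$.

\begin{lem}\label{lem:mathieu}
Let $b=b_1\Lambda^\beta+b_0$ with $0<\beta<2$, $b_1\in\RR\setminus\{0\}$ and $b_0\in\RR$.
For $f=a(x)\big(\xi^2+\cos x-b(x)\big)$, the operator $T_f$ is self-adjoint for every $t>0$.
\end{lem}

\begin{proof}
In the Schr\"odinger representation, $T_f=-t^2\partial\,\widetilde a\,\partial+U$, where $\widetilde a=a+t/2$ and $U$ is smooth and even with
\[
U=\widetilde a\,\big(e^{-t/4}\cos x-b+t/2\big)+O(1+\abs x).
\]
By Weyl's limit point criterion, it suffices to find a solution of $T_f\psi=0$ that is not square integrable at $+\infty$.
If $b_1<0$, then $U>0$ for large $x$, and there is a positive increasing solution.

Let $b_1>0$, and suppose that all solutions are square integrable at $+\infty$. The function $y=\sqrt{\widetilde a}\,\psi$ solves
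\[
\mathcal My=E(x)y,\qquad\mathcal M=-t^2\partial^2+e^{-t/4}\cos x,\qquad E(x)=b(x)-t/2+O(1/x).
\]
The operator $\mathcal M$ is a rescaled Mathieu operator. It has gaps $(E_N-g_N,E_N+g_N)$ with $E_N\sim t^2N^2/4$ and $g_N\ge e^{-CN\log N}$.
For large $N$ define $x_N>0$ by $b(x_N)-t/2=E_N$. Then $\log x_N$ is comparable to $N^{2/\beta}$.
Since $\beta<2$, both $E_N$ and $1/g_N$ are at most $x_N^{o(1)}$.

Let $I_l=\{\abs{x-x_N}\le l\sqrt{x_N}\}$. On $I_4$ we have $\abs{E(x)-E_N}\le x_N^{-1/2+o(1)}\le g_N/2$.
Also $\abs{y''}\le x_N^{o(1)}\abs y$ there, so $\norm{y'}_{L^2(I_l)}\le x_N^{o(1)}\norm y_{L^2(I_l)}$ for $1\le l\le4$.
For $l=1,2,3$ choose a smooth cutoff $\eta$ that is supported in $I_{l+1}$, equals $1$ on $I_l$, and has $\abs{\eta'}+\abs{\eta''}\lesssim x_N^{-1/2}$. Then
\[
g_N\norm{\eta y}\le\norm{(\mathcal M-E_N)\eta y}\le\tfrac12g_N\norm{\eta y}+t^2\norm{\eta''y+2\eta'y'}.
\]
Hence $\norm y_{L^2(I_l)}\le x_N^{-1/2+o(1)}\norm y_{L^2(I_{l+1})}$.
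By assumption, $\norm y_{L^2(I_4)}\lesssim x_N$. After three steps, the norms of $y$ and $y'$ in $L^2(I_1)$ are at most $x_N^{-1/2+o(1)}$.
Apply this to two independent solutions and integrate their constant Wronskian over $I_1$. As $N\to\infty$ we find that the Wronskian vanishes, which is a contradiction.
\end{proof}

\begin{ex}\label{ex:log}
Let $0<\theta<1$ and $f=a(x)h$ with $h=\xi^2+\cos x-\Lambda(x)^{2\theta}$. By \cref{lem:mathieu}, $T_f$ is self-adjoint for all $t$.
Along a trajectory that starts with $\abs f<1$, $\xi>0$ and $x$ large, we have $\xi\ge1$ and $\dot x\ge2x^2$. So an open set of initial values escapes in finite time.

We have $\abs{\nabla^2f}\lesssim a\,(1+\abs h+\abs{\nabla_\xi h})$, and $\abs h+\abs{\nabla_\xi h}\ge1$ for large $\abs x$. This gives (T1).
At $p=(x,\xi)\in f^{-1}(0)$ the gradient is large only if $\abs x$ is large, and then it is comparable to $a(x)\Lambda(x)^\theta$.
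Within distance $O(\Lambda(x))$ of $p$ we have $\abs{\nabla^2f}\lesssim a(x)$.
So (T2) holds with $r=K^{-1}(\log\abs{\nabla f(p)})^\theta$ for large $K$. This proves \cref{thm:sharp}(a).
\end{ex}

For part (b) it suffices to treat $n=2$, since a symbol can be extended as a constant in further variables.

\begin{ex}\label{ex:two}
Let $f=a(x_1)h$ with $h=\xi_1^2+\xi_2^2+\cos x_1-\Lambda(x_1)\xi_2$.
Then $\abs{\nabla_\xi h}^2=4h+\Lambda^2-4\cos x_1$, and the estimates of \cref{ex:log} hold with $\theta=1$. So $f$ is tame.
The momentum $\xi_2$ is conserved. All trajectories that start with $1<\xi_2<2$, $\abs f<1$, $\xi_1>0$ and $x_1$ large escape in finite time.

Now let $T_f\psi=\pm i\psi$ in the Schr\"odinger representation, and take the Fourier transform in $x_2$.
For almost every $\xi_2$ we obtain an $L^2$-solution of the same equation for the symbol of \cref{lem:mathieu} with $b=\xi_2\Lambda-\xi_2^2-t/2$.
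For $\xi_2\neq0$ this solution vanishes. Thus $\psi=0$, and $T_f$ is self-adjoint for all $t$.
\end{ex}

\begin{ex}\label{ex:sextic}
On $\CC^2$ let
\[
f=Ng,\qquad N=\abs{z_1}^2-\abs{z_2}^2,\qquad g=\abs z^4+N\Re(z_1z_2)\ge\tfrac12\abs z^4.
\]
This polynomial is homogeneous of degree six. On its zero set $\nabla f=g\nabla N$, so the origin is its only critical point.
Hence $f$ satisfies \eqref{eq:power} and is tame.
It is invariant under the flow $(e^{i\varphi}z_1,e^{-i\varphi}z_2)$ of $N$, so $N$ is conserved.
If $N\ne0$, then $g$ is conserved too. If $N=0$, the motion is a time change of the flow of $N$.
So all trajectories are bounded.

By homogeneity it suffices to consider $t=\frac12$. Let $e_l\in\HH$ be the normalized vector given by $(z_1z_2)^l$, so that $z_1z_2e_l=(l+1)e_{l+1}$.
By the above symmetry, $T_f$ has no matrix elements between the $e_l$ and the other monomials.
The term $N\abs z^4$ is odd under $z_1\leftrightarrow z_2$ and does not contribute to $\ip{T_fe_l}{e_{l'}}$. The other term contributes only if $\abs{l-l'}=1$.
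With respect to $\abs{e_{l+1}}^2\dd z$, the variables $\abs{z_1}^2$ and $\abs{z_2}^2$ are independent and identically distributed, with variance $l+2$. Thus
\[
\ip{T_fe_l}{e_{l+1}}=\frac{l+1}2\int N^2\abs{e_{l+1}}^2=(l+1)(l+2).
\]
For $u=\sum_li^l(l+1)^{-1}e_l\in\HH$, a comparison of Taylor coefficients gives $P(fu)=ie_0$.
So $u\in D(T_f)$ and $\ip{T_fu}u=i$, and $T_f$ is not self-adjoint. This completes the proof of \cref{thm:sharp}.
\end{ex}

\section{Outlook}

We close with three questions that our results leave open.

In higher dimensions, \cref{ex:sextic} shows that classical completeness does not imply self-adjointness even for nondegenerate homogeneous polynomials.
The counterexample to the converse, \cref{ex:two}, lives on the logarithmic scale and does not satisfy \eqref{eq:power}.
We do not know whether, under \eqref{eq:power}, self-adjointness for all small $t$ implies classical completeness when $n\ge2$.

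For $n=1$, the polynomials in \cref{thm:sharp}(c) have zeros of higher order along curves that run to infinity.
The two examples suggest that, for small $t$, such a curve can contribute to the deficiency indices only if $f$ changes sign across it.
It would be interesting to extend \cref{cor:poly} to all polynomials along these lines.

Finally, we have considered only scalar symbols, whereas the criterion of \cite{BLSW} allows operator-valued ones.
For matrix-valued symbols with well separated eigenvalues, one may expect \eqref{eq:count} to hold with the exits and entrances of all eigenvalue branches counted together.

\end{document}
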